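\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title[Hamiltonian volume minimizing Lagrangians]{On Hamiltonian volume minimizing Lagrangians in complex hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the isoperimetric inequality of the hyperbolic plane to Lagrangian submanifolds of every dimension. For all $n\geq 2$ and $r>0$, the circle bundle of radius $r$ around a totally geodesic $\R H^{n-1}$ is the unique volume minimizer in its Hamiltonian isotopy class, both in $\C H^n$ and in its quotients. In particular, every closed geodesic in a complex hyperbolic surface is surrounded by Hamiltonian area minimizing tori. The flat Lagrangian tori in the cusps of a complex hyperbolic manifold are unique minimizers as well. We also show that the monotone torus orbit in $\C H^2$ minimizes area under Hamiltonian isotopies which commute with the geodesic symmetry at its center.
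\end{abstract}

\maketitle

\section{Introduction}

A Lagrangian immersion $\iota$ of a closed manifold into a K\"ahler manifold $M$ is called \emph{Hamiltonian volume minimizing} if $\Vol(\phi\circ\iota)\geq\Vol(\iota)$ for every compactly supported Hamiltonian diffeomorphism $\phi$ of $M$. This is the global counterpart of H-minimality and H-stability, and all three notions go back to Oh \cite{Oh1,Oh2}.

Many H-stable Lagrangians are known, but few are known to be minimizing. The standard examples are $\R P^n\subset\C P^n$ (Kleiner and Oh \cite{Oh1}), the product of equators in $S^2\times S^2$ \cite{IOS}, and the Lagrangian sphere in an odd dimensional quadric \cite{IST}. All of them are totally geodesic. The model of a minimizer with non-zero mean curvature is a circle in a surface of constant curvature, where minimality is the isoperimetric inequality. Oh proposed the torus orbits in $\C^n$ and $\C P^n$ as its analogues. For $n\geq3$ most of these are not minimizing \cite{V2,IO}. Non-sharp lower bounds for the volume were found by Viterbo \cite{V2} and Goldstein \cite{Go}; see \cite{DE,LY} for recent accounts of Oh's conjecture.

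Kajigaya \cite{K} asked what the analogue of the hyperbolic isoperimetric inequality is in higher dimensions. He studied the H-stability of torus orbits in the complex hyperbolic space $\C H^n$, showed that most of them are not minimizing when $n\geq3$, and left open whether the monotone one is. To our knowledge, no minimizer with non-zero mean curvature has been found in a complex hyperbolic manifold of dimension at least two. We give such minimizers in every dimension.

Let $\C H^n$ have holomorphic sectional curvature $-4$. It contains three kinds of $\eta$-umbilical hypersurfaces \cite[Table 1]{K}: tubes around $\C H^{n-1}$, horospheres and geodesic spheres. Each carries a homogeneous Lagrangian, the preimage of a real form of its K\"ahler quotient.
\begin{itemize}
\item Fix totally geodesic $\R H^{n-1}\subset\C H^{n-1}\subset\C H^n$. Around each point of $\R H^{n-1}$ take the circle of radius $r$ in the complex geodesic orthogonal to $\C H^{n-1}$. Their union is $L_r\cong\R H^{n-1}\times S^1$.
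\item Let $V\cong\R^n$ be a maximal abelian subgroup of the Heisenberg group. Its orbits are flat Lagrangians in horospheres. We denote one by $L_\infty$.
\item Identify the ball model with $\C^n$ by the symplectomorphism $z\mapsto z/\sqrt{1-|z|^2}$, as in \cite{K}, and set
\[Q_r:=\{e^{i\alpha}x;\ \alpha\in\R,\ x\in\R^n,\ |x|=\sinh r\}.\]
For $n=2$ this is congruent to the monotone torus orbit.
\end{itemize}
None of these is minimal, and for $n=1$ the submanifold $L_r$ is a geodesic circle. Our results are as follows.

\begin{theorem}\label{main}
Let $n\geq2$, and let $M=\Gamma\backslash\C H^n$ be a complete complex hyperbolic manifold.
\begin{enumerate}
\item[(a)] Suppose a subgroup $\Gamma_0\subset\Gamma$ preserves $\R H^{n-1}$, with compact quotient $\Sigma$. For every $r>0$ the immersion $\iota:\Gamma_0\backslash L_r\to M$ is Hamiltonian volume minimizing. That is,
\begin{equation}\label{sharp}
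\Vol(\phi\circ\iota)\geq 2\pi\sinh r\cosh^n r\cdot\Vol(\Sigma)=\Vol(\iota)
\end{equation}
for every compactly supported Hamiltonian diffeomorphism $\phi$ of $M$. Equality holds only if $\phi\circ\iota$ is a reparametrization of $\iota$.
\item[(b)] Suppose a subgroup $\Gamma_0\subset\Gamma$ is a lattice in $V$. Then the torus $\Gamma_0\backslash L_\infty\to M$ is Hamiltonian volume minimizing, with the same uniqueness.
\item[(c)] We have $\Vol(\phi(Q_r))\geq\Vol(Q_r)$ for every Hamiltonian diffeomorphism $\phi$ of $\C H^n$ generated by compactly supported Hamiltonians invariant under $z\mapsto-z$.
\end{enumerate}
\end{theorem}

In terms of the area $A=\pi\sinh^2r$ bounded by a circle fiber, \eqref{sharp} reads
\[\Vol(\phi\circ\iota)^2\geq(4\pi A+4A^2)(1+A/\pi)^{n-1}\,\Vol(\Sigma)^2,\]
which for $n=1$ is the isoperimetric inequality of $\C H^1$. In $\C H^n$ itself, $L_r$ and $L_\infty$ minimize volume under compactly supported Hamiltonian isotopies. For $L_r$ the inequality even holds over every Borel subset of $\R H^{n-1}$; see Theorem \ref{local}.

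Part (a) applies to every closed geodesic in a complex hyperbolic surface. It also applies to closed manifolds of every dimension, such as the congruence quotients defined by the Hermitian form $-\sqrt2|z_0|^2+|z_1|^2+\dots+|z_n|^2$ over $\mathbb{Q}(\sqrt2,i)$. If $\Sigma$ is embedded and $r$ is small, the minimizer is embedded. Part (b) applies to every cusp of a finite volume manifold. Part (c) answers Kajigaya's question for $n=2$ under one symmetry assumption. Without that assumption, and for the monotone torus with $n\geq3$, we do not settle it.

The proof of (a) does not count intersection points. We slice the deformed Lagrangian over each point of $\R H^{n-1}$ and obtain an immersed plane curve. Homology only determines the signed area of this curve, which is not enough (Section \ref{remarks}). The symplectic camel phenomenon of Viterbo \cite{V1} and Bustillo \cite{B} shows that the region it encloses, counted without multiplicity, has area at least $A$. A weighted isoperimetric inequality and the coarea formula then give the sharp constant. Part (b) uses a graph selector. Part (c) combines the Crofton argument of Kleiner and Oh with even generating functions in the manner of Givental \cite{Gi}.

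\section{Preliminaries}

\subsection{Generating functions}\label{gf}
We write Hamilton's equations as $\dot u=\partial_vH$, $\dot v=-\partial_uH$. Let $B$ be a closed manifold, and let $\Lambda\subset T^*B$ be Hamiltonian isotopic to the zero section. Then $\Lambda=\{(b,\partial_bS);\ \partial_\xi S=0\}$ for a generating function $S(b,\xi)$ quadratic at infinity, which can be chosen smoothly along isotopies \cite{S}. It is unique up to stabilization, fiberwise diffeomorphism and an additive constant \cite{V1,T}.

For $0\neq a\in H^*(B;\Z_2)$, let $c(a,S)$ be the infimum of the levels $c$ at which the image of $a$ under the Thom isomorphism is non-zero in $H^*(\{S\leq c\},\{S\leq-\infty\})$. We use the following standard facts \cite{V1}.
\begin{enumerate}
\item[(G1)] The number $c(a,S)$ is a critical value of $S$. The critical values form a closed nowhere dense set.
\item[(G2)] For a smooth family $S_s$, the function $c(a,S_s)$ is Lipschitz. For almost every $s$, its derivative lies between the minimum and the maximum of $\partial_sS_s$ over the critical points at the level $c(a,S_s)$.
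\item[(G3)] If $B'\subset B$ is a closed submanifold and $a|_{B'}\neq0$, then $c(a,S)\leq c(a|_{B'},S|_{B'})$.
\end{enumerate}

\subsection{Slices of a Lagrangian cylinder}
Give $T^*\R^m\times\C$ the coordinates $(q,p,w)$, $w=x+iy$, and set $Z_A:=\{p=0,\ \pi|w|^2=A\}$. The \emph{hull} of a compact set $C\subset\C$ is the complement of the unbounded component of $\C\setminus C$.

The next proposition is a case of Bustillo's coisotropic camel theorem \cite{B}, which rests on Viterbo's reduction inequality \cite{V1}. We include a proof along their lines.

\begin{proposition}\label{camel}
Let $\phi$ be a compactly supported Hamiltonian diffeomorphism of $T^*\R^m\times\C$. Then the hull of
\[C:=\{w;\ (0,p,w)\in\phi(Z_A)\ \text{for some }p\}\]
has area at least $A$.
\end{proposition}

\begin{proof}
We may replace $\R^m$ by a large torus $N=\R^m/\ell\Z^m$.

\emph{Step 1: two invariants.} Let $\psi$ be generated by the sum of a compactly supported Hamiltonian and a compactly supported Hamiltonian depending only on time and $w$. Write its lift to $\R^{2m}\times\C$ as $\psi(u,v)=(U,V)$, where $u=(q,x)$, $v=(p,y)$, $U=(Q,X)$ and $V=(P,Y)$. The graph
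\[\{(u,V;\ v-V,\ U-u)\}\]
is a Lagrangian in $T^*(N\times\R^m\times\R^2)$, with base coordinates $q$, $P$ and $(x,Y)$. It is the zero section for large $(x,Y)$. For large $P$ it is the product of the zero section with a fixed Lagrangian in $T^*\R^2$. Hence it extends to a Lagrangian in $T^*(N\times S^m\times S^2)$, Hamiltonian isotopic to the zero section. Let $S_\psi$ be a generating function for it, normalized to have critical value $0$ over $(x,Y)=\infty$.

The critical points of $S_\psi$ over the finite part are the fixed points of the lift, and the critical value is the action $\int H\,dt-\oint v\,du$. Along an isotopy generated by $H_s$, the Hamilton--Jacobi equation $\partial_sS=H_s(U,V)$ holds on the fiber-critical set. Let $\mu$ denote the top class of a sphere, and set
\[c(\psi):=c(1\otimes\mu\otimes\mu,S_\psi),\qquad c_0(\psi):=c(\mu\otimes\mu,S_\psi|_{q=0}).\]
By (G3) we have $c(\psi)\leq c_0(\psi)$. If $\psi$ has compact support, conjugating it along a Hamiltonian isotopy does not change the set of actions. So (G1) and (G2) give $c(\phi\psi\phi^{-1})=c(\psi)$.

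\emph{Step 2: a lower bound.} Suppose the hull of $C$ has area less than $A$. Since its complement is connected, it lies in the interior of a smooth closed disc $D$ of area less than $A$. The displacement energy of a disc is its area \cite{HZ}. So there is a compactly supported Hamiltonian $K_s(w)$ whose flow $\theta^s$ satisfies
\[\theta^1(D)\cap D=\emptyset,\qquad \|K\|:=\int_0^1(\max K_s-\min K_s)\,ds<A.\]
Choose $\lambda$ and $\epsilon>0$ with $\|K\|<\lambda<A-\epsilon$, and put
\[W:=\{|p|\leq\epsilon,\ |\pi|w|^2-A|\leq\epsilon\}.\]
For small $\epsilon$, every point of $\phi(W)$ with $q=0$ has $w\in D$.

Let $\psi^t$ be the flow of $H=\lambda\chi(p)h(\pi|w|^2)$. Here $\chi$ and $h$ are bump functions with maximum $1$ and with no critical values other than $0$ and $1$, and $H$ is supported in $W$. At a fixed point of the lift of $\psi^t$, $0<t\leq1$, we have $h\,d\chi=0$ and $k:=t\lambda\chi h'\in\Z$. The action is $tH-k\pi|w|^2$. It equals $0$ or $t\lambda$ if $k=0$, it is negative if $k>0$, and it exceeds $\lambda$ if $k<0$.

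For small $t$ we may take $S_{\psi^t}=tH+O(t^2)$, with no fiber variables. As $H$ does not depend on $q$, this gives $c(\psi^t)=t\lambda+O(t^2)$. By (G1) and continuity, $c(\psi^t)=t\lambda$ for all $t\in[0,1]$. Hence the flow $\tilde\psi^t:=\phi\psi^t\phi^{-1}$, which is supported in $\phi(W)$, satisfies
\begin{equation}\label{lower}
c_0(\tilde\psi^1)\geq c(\tilde\psi^1)=\lambda.
\end{equation}

\emph{Step 3: an upper bound.} Consider a critical point of $S_{\theta^1\tilde\psi^t}|_{q=0}$ over the finite part. It corresponds to a point $(0,p,w)$ with $\tilde\psi^t(0,p,w)=(0,P,w')$ and $\theta^1(w')=w$. If $(0,p,w)\in\phi(W)$, then also $(0,P,w')\in\phi(W)$. Then $w,w'\in D$, which is impossible.

So the point is stationary under $\tilde\psi^t$, and the critical value is the action of a fixed point of $\theta^1$. The same is true of the critical values at infinity. By (G1) and (G2), $c_0(\theta^1\tilde\psi^t)$ does not depend on $t$. Applying (G2) to the families $\theta^s\tilde\psi^1$ and $\theta^s$, we obtain
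\[c_0(\tilde\psi^1)\leq c_0(\theta^1\tilde\psi^1)-\int_0^1\min K_s\,ds=c_0(\theta^1)-\int_0^1\min K_s\,ds\leq\|K\|<\lambda.\]
This contradicts \eqref{lower}.
\end{proof}

\section{Circle bundles in $\C H^n$}

In this section we prove Theorem \ref{main} (a). We set $m:=n-1\geq1$.

\subsection{Coordinates along $\R H^m$}
Let $(\cdot,\cdot)$ be the Lorentz form of $\R^{1,m}$, and regard $\R H^m$ as its future unit hyperboloid. Write vectors of $\C^{1,n}=\C^{1,m}\oplus\C$ as $Z=(a+ib,w)$, with $w=x+iy$. Then $\C H^n=\{\langle Z,Z\rangle=-1\}/S^1$, and the metric and the K\"ahler form pull back to
\begin{equation}\label{model}
g=\langle dZ,dZ\rangle+|\langle dZ,Z\rangle|^2,\qquad \omega=-d(b,da)+dx\wedge dy.
\end{equation}

We have $(a,a)+(b,b)<0$, and two timelike vectors are never orthogonal. Hence the complex number $(a,a)-(b,b)+2i(a,b)$ is non-zero. Rotating it onto the negative real axis, we see that each point has a unique representative
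\[Z=\bigl(\cosh\varrho\,(\beta q+i\xi),\ w\bigr),\qquad q\in\R H^m,\quad \xi\in T_q\R H^m,\]
where $\beta=\sqrt{1+|\xi|^2}$ and $w=\sinh\varrho\,e^{i\varphi}$. In these coordinates $L_r=\{\xi=0,\ \varrho=r\}$. A holomorphic isometry preserving $\R H^m$ acts on $(q,\xi)$ by an isometry of $\R H^m$, and on $w$ by a rotation.

We give the $w$-plane the metric
\[g_1:=d\varrho^2+\sinh^2\varrho\cosh^2\varrho\,d\varphi^2.\]
This is the metric of $\C H^1$, and its area form is the Euclidean one, $dx\wedge dy$.

\begin{lemma}\label{coord}
Put $p:=\beta\cosh^2\varrho\cdot\xi$. Then the following hold.
\begin{enumerate}
\item[(a)] The map $(q,p,w):\C H^n\to T^*\R H^m\times\C$ is a symplectomorphism. It takes $L_r$ to $\{p=0,\ \pi|w|^2=\pi\sinh^2r\}$.
\item[(b)] Every tangent vector $v$ satisfies $|v|\geq\beta\cosh\varrho\,|dq(v)|$.
\item[(c)] If $dq(v)=0$, then $|v|\geq|dw(v)|_{g_1}$.
\end{enumerate}
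\end{lemma}

\begin{proof}
For fixed $(q,w)$ the map $\xi\mapsto p$ is a diffeomorphism. Since $(\xi,q)=0$, we have $(b,da)=(p,dq)$. So (a) follows from \eqref{model}.

Let $U:=\beta q+i\xi$, so that $\langle U,U\rangle=-1$. Then $\langle dU,U\rangle=i\vartheta$ with $\vartheta=-2\beta(\xi,dq)$. Substituting in \eqref{model} gives
\begin{equation}\label{warp}
g=d\varrho^2+\cosh^2\varrho\cdot g'+\sinh^2\varrho\cosh^2\varrho\,(d\varphi+\vartheta)^2,
\end{equation}
where $g':=\langle dU,dU\rangle+\vartheta^2$. Write $d\xi=D\xi+(\xi,dq)q$, with $D\xi$ tangent to $\R H^m$. Then
\[g'=\beta^2|dq|^2+(4\beta^2-1)(\xi,dq)^2+|D\xi|^2-d\beta^2.\]
As $\beta\,d\beta=(\xi,D\xi)$, we have $d\beta^2\leq|D\xi|^2$. Thus $g'\geq\beta^2|dq|^2$, which proves (b). If $dq(v)=0$, then $\vartheta(v)=0$, and \eqref{warp} gives (c).
\end{proof}

\subsection{A weighted isoperimetric inequality}
Euclidean inequalities of the following type go back to \cite{BBMP}. Set
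\[I(r):=2\pi\sinh r\cosh^{m+1}r.\]

\begin{lemma}\label{iso}
Let $C\subset\C$ be a compact set of finite length whose hull has area at least $\pi\sinh^2r$. Then
\[\int_C\cosh^m\varrho\ ds_{g_1}\geq I(r).\]
Equality implies that $C$ contains the circle $\{\varrho=r\}$.
\end{lemma}

\begin{proof}
Let $E$ be the hull, and let $D:=\{\varrho\leq r\}$. Since $\partial E\subset C$, the set $E$ has finite perimeter. The isoperimetric inequality of $\C H^1$ \cite{Os} gives
\begin{equation}\label{iso1}
\int_Cds_{g_1}\geq\sqrt{4\pi|E|+4|E|^2}\geq2\pi\sinh r\cosh r.
\end{equation}

Put $f:=\cosh^m\varrho-1$. The vector field $f\partial_\varrho$ is locally Lipschitz, with divergence
\[\delta(\varrho)=f'+f\tanh\varrho+f\coth\varrho.\]
Here $f\coth\varrho=\tanh(\varrho/2)\sum_{j=1}^m\cosh^j\varrho$. So all three terms are non-negative and strictly increasing. As $|E|\geq|D|$, it follows that $\int_E\delta\geq\int_D\delta$, with equality only if $E=D$ up to a null set. The divergence theorem yields
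\begin{equation}\label{iso2}
\int_Cf\,ds_{g_1}\geq\int_E\delta\geq\int_D\delta=(\cosh^mr-1)\,2\pi\sinh r\cosh r.
\end{equation}
Adding \eqref{iso1} and \eqref{iso2} proves the inequality. In the case of equality, $E=D$ up to a null set, so $\partial D\subset\partial E\subset C$.
\end{proof}

\subsection{Comparison of volumes}
By \eqref{warp}, the part of $L_r$ over a set $B\subset\R H^m$ has volume $I(r)\Vol(B)$.

\begin{theorem}\label{local}
Let $\phi$ be the time one map of a Hamiltonian $H_t$ on $\C H^n$ with $\sup|dH_t|<\infty$, and let $L:=\phi(L_r)$. Then
\begin{equation}\label{localineq}
\Vol\bigl(L\cap q^{-1}(B)\bigr)\geq I(r)\,\Vol(B)
\end{equation}
for every bounded Borel set $B\subset\R H^m$. If equality holds for all $B$, then $L=L_r$.
\end{theorem}

\begin{proof}
Let $K:=\sup|dH_t|$. The map $\phi$ moves points by at most $K$, and $q$ is $1$-Lipschitz by Lemma \ref{coord} (b). Hence $F:=q|_L$ is proper. For $\sigma\in\R H^m$, let $C_\sigma:=w(F^{-1}(\sigma))$. We claim that the hull of $C_\sigma$ has area at least $\pi\sinh^2r$.

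Normalize $H_t$ to vanish at a base point $o$, so that $|H_t|\leq Kd(o,\cdot)$. Multiply it by a cutoff function which equals $1$ on the ball $B(o,R)$, vanishes outside $B(o,2R)$, and has gradient at most $2/R$. The new Hamiltonian has gradient at most $5K$. Thus, for either Hamiltonian, the points of $L_r$ which end in $q^{-1}(\sigma)$ lie in the compact set
\[L_r\cap\{d(q,\sigma)\leq5K\}.\]
For large $R$ the two flows agree on this set, so the cutoff does not change $C_\sigma$. Choose a diffeomorphism $\R H^m\to\R^m$ taking $\sigma$ to $0$. The claim now follows from Lemma \ref{coord} (a) and Proposition \ref{camel}.

For almost every $\sigma$, the fiber $F^{-1}(\sigma)$ is a compact one dimensional manifold. By Lemma \ref{coord} (b), the Jacobian of $F$ satisfies $JF\leq(\beta\cosh\varrho)^{-m}$. The coarea formula, Lemma \ref{coord} (c) and Lemma \ref{iso} give
\begin{align*}
\Vol\bigl(F^{-1}(B)\bigr)&\geq\int_{F^{-1}(B)}\cosh^m\varrho\cdot JF\,dv_g
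=\int_B\Big(\int_{F^{-1}(\sigma)}\cosh^m\varrho\ ds_g\Big)d\sigma\\
&\geq\int_B\Big(\int_{C_\sigma}\cosh^m\varrho\ ds_{g_1}\Big)d\sigma\geq I(r)\,\Vol(B).
\end{align*}

Suppose equality holds for all $B$. The first inequality forces $\beta=1$, that is $\xi=0$, on $L$. The last one shows that $C_\sigma$ contains $\{\varrho=r\}$ for almost every $\sigma$. As $L$ is closed, it contains $L_r$. Both are connected, properly embedded and of dimension $n$, so they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
The Hamiltonian generating $\phi$ lifts to a $\Gamma$-invariant Hamiltonian on $\C H^n$ with bounded gradient. Let $\tilde\phi$ be its time one map, and let $B$ be a bounded Borel fundamental domain for $\Gamma_0$ in $\R H^m$. Since $q$ is $\Gamma_0$-equivariant,
\[\Vol(\phi\circ\iota)=\Vol\bigl(\tilde\phi(L_r)\cap q^{-1}(B)\bigr).\]
So \eqref{sharp} follows from \eqref{localineq}.

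If equality holds, then \eqref{localineq} is an equality for every Borel subset of $B$. By equivariance it is an equality for every bounded Borel set. Hence $\tilde\phi(L_r)=L_r$.
\end{proof}

\section{Lagrangians in horospheres and geodesic spheres}

\subsection{Tori in cusps}
In horospherical coordinates $(x,y,t,\tau)\in\R^m\times\R^m\times\R\times\R_{>0}$ (cf.\ \cite{G}) we have
\[g=\frac{d\tau^2}{4\tau^2}+\tau(|dx|^2+|dy|^2)+4\tau^2\zeta^2,\qquad \omega=d(\tau\zeta),\qquad \zeta:=dt+x\cdot dy.\]
After an isometry, $V$ is the group of translations in $(y,t)$ and $L_\infty=\{x=0,\ \tau=1\}$.

\begin{proof}[Proof of Theorem \ref{main} (b)]
Let $T:=\Gamma_0\backslash V$, with the measure $dy\,dt$. Then $\Gamma_0\backslash\C H^n$ is the open subset $\{\tau>0\}$ of $T^*T$, where the momenta conjugate to $(y,t)$ are $(\tau x,\tau)$. The torus $\Gamma_0\backslash L_\infty$ is the graph of the closed form $dt$, and it has volume $2|T|$.

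Lift the isotopy from $M$ to $\Gamma_0\backslash\C H^n$, and cut it off away from the trace of the torus. Then $\Vol(\phi\circ\iota)=\Vol(L)$ for a Lagrangian $L\subset\{\tau>0\}$ which is Hamiltonian isotopic in $T^*T$ to the graph of $dt$.

Let $S$ be a generating function of $L-dt$. Following Chaperon and Sikorav (see \cite{PPS}), let $u(b):=c(1,S(b,\cdot))$ for $b\in T$. By (G2), the function $u$ is Lipschitz, and over almost every $b$ there is a point of $L$ with $\tau\geq1+\partial_tu(b)$.

The one-forms $\sqrt\tau\,dy_j$ and $2\tau\zeta$ are orthonormal, and $dy_1\wedge\dots\wedge dy_m\wedge\zeta=dy_1\wedge\dots\wedge dy_m\wedge dt$. Therefore
\[\Vol(L)\geq\int_L2\tau^{\frac{n+1}2}|dy\wedge dt|\geq2\int_T\max(1+\partial_tu,0)^{\frac{n+1}2}\geq2|T|.\]
The last step is Jensen's inequality, since $\int_T\partial_tu=0$.

If equality holds, the first inequality forces $dx=0$ and $d\tau=0$ on $L$. The periods of $\tau\zeta$ on $L$ are those of $dt$, so $x=0$ and $\tau=1$.
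\end{proof}

Taking for $\Gamma_0$ a sufficiently sparse lattice in $V$, we also see that $L_\infty\subset\C H^n$ minimizes volume under compactly supported Hamiltonian isotopies.

\subsection{The Lagrangians $Q_r$}
We now identify $\C H^n$ with $\C^n$ as in the introduction. Let $\kappa(z):=z/|z|$. Let $\eta$ be the standard contact form of $S^{2n-1}$, and $g_{\rm hor}$ the round metric on $\ker\eta$. With $|z|=\sinh\varrho$ we have $\omega=\frac12d(|z|^2\kappa^*\eta)$ and
\[g=d\varrho^2+|z|^2\kappa^*g_{\rm hor}+|z|^2(1+|z|^2)(\kappa^*\eta)^2.\]
Set $\Psi(s):=(s^n+s^{n+1})^{1/2}$ for $s\geq0$, and $\Psi(s):=0$ for $s<0$. As $n\geq2$, this function is convex and non-decreasing. With $R:=\sinh r$ we have
\[\Vol(Q_r)=\pi|S^{n-1}|\Psi(R^2).\]
Let $d\Pi$ be the $U(n)$-invariant probability measure on the linear Lagrangian subspaces $\Pi\subset\C^n$.

\begin{lemma}\label{crofton}
Every compact Lagrangian $\Lambda\subset\C^n\setminus\{0\}$, possibly with boundary, satisfies
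\[\int\sum_{z\in\Lambda\cap\Pi}\Psi(|z|^2)\ d\Pi\leq\frac{2n}{\pi|S^{n-1}|}\,\Vol(\Lambda).\]
\end{lemma}

\begin{proof}
Apply the Poincar\'e formula \cite{H} for the action of $U(n)$ on $S^{2n-1}$ to the map $\kappa|_\Lambda$ and the sphere $\R^n\cap S^{2n-1}$. The left hand side becomes $\int_\Lambda\Psi(|z|^2)\mathcal D\,dv_g$. Up to a dimensional constant, $\mathcal D(z)$ is the mean of $|d\kappa(e_1\wedge\dots\wedge e_n)\wedge\nu|$ over the unit Legendrian $(n-1)$-vectors $\nu$ at $\kappa(z)$. Here $e_1,\dots,e_n$ is an orthonormal basis of $T_z\Lambda$.

Choose $e_1,\dots,e_{n-1}$ in $\ker\kappa^*\eta$. Since $\Lambda$ is Lagrangian, their images span an isotropic subspace of $\ker\eta$. As $\dim\ker\eta=2n-2$, only the Reeb component of $d\kappa(e_n)$ contributes to the wedge product. Hence, for a constant $c_n$,
\[\mathcal D=c_n\,|d\kappa(e_1\wedge\dots\wedge e_{n-1})|\,|\eta(d\kappa(e_n))|\leq c_n/\Psi(|z|^2).\]
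Equality holds on $Q_r$, which meets almost every $\Pi$ in $2n$ points. This determines $c_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (c)]
Below, $C$ denotes constants which depend only on $n$, $r$ and the isotopy generating $\phi$.

\emph{Step 1: a spiral.} Fix a large integer $N$ and a small $\epsilon>0$. Let $\psi(z):=e^{-i\theta(|z|)}z$, where $\theta=N\pi$ on $[0,R]$, $\theta=0$ on $[R+\epsilon,\infty)$, and $\theta$ is strictly decreasing in between. This is the time one map of a compactly supported radial Hamiltonian. The Lagrangian $\psi(\R^n)$ consists of an inner disc, an outer part, and the spiral
\[\mathcal S:=\psi(\R^n)\cap\{R\leq|z|\leq R+\epsilon\}.\]
For $\alpha\in\R/\pi\Z$, put $\phi_\alpha:=e^{-i\alpha}\phi e^{i\alpha}$. This is well defined because $\phi$ commutes with $-1$.

Let $\epsilon\to0$, keeping $s\mapsto\theta(R+\epsilon s)$ fixed. The spiral converges in $C^1$ to a parametrization which covers $Q_r$ exactly $N$ times. Therefore, uniformly in $\alpha$,
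\begin{equation}\label{spiral}
\Vol(\phi_\alpha(\mathcal S))=\Vol(\phi(e^{i\alpha}\mathcal S))\longrightarrow N\,\Vol(\phi(Q_r)).
\end{equation}

\emph{Step 2: an even generating function.} Write $z=u+iv$. A $C^1$-small compactly supported Hamiltonian diffeomorphism is described by a compactly supported function $f(u,V)$, through $v-V=\partial_uf$ and $U-u=\partial_Vf$. If $S(u,\xi)$ generates a Lagrangian, then its image is generated by
\[S'(U;u,V,\xi)=S(u,\xi)+V\cdot(U-u)-f(u,V).\]
Decompose $\psi$ and $\phi$ into small factors commuting with $-1$, and conjugate the factors of $\phi$ by $e^{i\alpha}$. Starting from $S=0$, we get an even generating function $S_\alpha$ of $\phi_\alpha\psi(\R^n)$, which is $\pi$-periodic in $\alpha$.

Almost every $\Pi$ is the graph $\{v=\mathcal Bu\}$ of an invertible symmetric matrix with simple eigenvalues. Fix such a $\Pi$, and subtract the quadratic form $\frac12u\cdot\mathcal Bu$ of the base variable from $S_\alpha$. The result $F_\alpha$ is even. It is the sum of a non-degenerate quadratic form, of index $d$ say, and a bounded function with bounded gradient.

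The critical points of $F_\alpha$ correspond to the points $z\in\phi_\alpha\psi(\R^n)\cap\Pi$. The critical value is the value at $z$ of the primitive of $\frac12(v\,du-u\,dv)$ on $\phi_\alpha\psi(\R^n)$ which vanishes at infinity. The family $\phi_\alpha$ is generated by $\frac12(|z|^2-|\phi_\alpha^{-1}z|^2)$, so at a critical point
\begin{equation}\label{HJ}
\partial_\alpha F_\alpha=\tfrac12\bigl(|\phi_\alpha^{-1}z|^2-|z|^2\bigr).
\end{equation}

\emph{Step 3: min-max values.} For $k\geq1$, let $c_k(\alpha)$ be the infimum of the levels $c$ for which $\{F_\alpha\leq c\}$ has Krasnoselskii genus at least $d+k$. A set containing $0$ has infinite genus. Lusternik--Schnirelmann theory \cite{R} shows the following. If $c_k<F_\alpha(0)$, then $c_k$ is a critical value and satisfies (G2). If moreover $c_k=c_{k+1}$, there are infinitely many critical points at that level.

Let $F^0$ and $c_k^0$ be the corresponding objects with all factors of $\phi$ replaced by the identity. Put $A:=\pi R^2/2$. On $\psi(\R^n)$ the primitive is $\frac12\int_0^\theta|z|^2d\theta=A\theta/\pi+O(\epsilon N)$. We take $\epsilon$ so small that the error is at most $1$.

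The planes $e^{-i\theta}\R^n$ meet $\Pi$ in a line for $n$ values of $\theta$ in each period $\pi$. So the critical points of $F^0$ are the origin and $Nn$ antipodal pairs on $\mathcal S$. These pairs have distinct critical values below $F^0(0)$.

Along the isotopy from the identity to $\psi$, the linearization at the origin is $e^{-itN\pi}$. The Hessian of the generating function at the origin therefore degenerates $Nn$ times. By the Hamilton--Jacobi equation, an eigenvalue becomes negative each time. Thus $F^0$ has index $d+Nn$ at the origin, and $c_k^0<F^0(0)$ for $k\leq Nn$. It follows that $c_1^0<\dots<c_{Nn}^0$ are the critical values of the $Nn$ pairs, and $|c_k^0-kA/n|\leq C$.

Since $|F_\alpha-F^0|\leq C$, we obtain
\[|c_k(\alpha)-kA/n|\leq C\qquad(1\leq k\leq Nn).\]
Applying $\phi_\alpha$ changes the primitive by at most $C$. So the critical values of $F_\alpha$ coming from the outer part are within $C$ of $0$. Those coming from the inner disc, including $F_\alpha(0)$, are within $C$ of $NA$. Hence there is a set $\mathcal K$ of at least $Nn-C$ indices with the following property. For $k\in\mathcal K$ and every $\alpha$, we have $c_k(\alpha)<F_\alpha(0)$, and all critical points at the level $c_k(\alpha)$ lie on $\phi_\alpha(\mathcal S)$.

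\emph{Step 4: averaging.} Let $k\in\mathcal K$. By (G2) and \eqref{HJ}, for almost every $\alpha$ there is a point $z_k\in\phi_\alpha(\mathcal S)\cap\Pi$ at the level $c_k(\alpha)$ with
\[|z_k|^2\geq|\phi_\alpha^{-1}z_k|^2-2c_k'(\alpha)\geq R^2-2c_k'(\alpha).\]
If $\phi_\alpha(\mathcal S)\cap\Pi$ is finite, the levels $c_k(\alpha)$ are distinct, and so are the points $\pm z_k$. Consequently
\[\sum_{z\in\phi_\alpha(\mathcal S)\cap\Pi}\Psi(|z|^2)\geq2\sum_{k\in\mathcal K}\Psi\bigl(R^2-2c_k'(\alpha)\bigr).\]
This also holds if the intersection is infinite, because $\phi_\alpha(\mathcal S)$ is compact and misses the origin.

Each $c_k$ is Lipschitz and periodic, so $c_k'$ has mean zero. By Jensen's inequality, the mean over $\alpha$ of the right hand side is at least $2(Nn-C)\Psi(R^2)$. We integrate over $\Pi$, apply Lemma \ref{crofton}, and let $\epsilon\to0$ using \eqref{spiral}. This gives
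\[N\,\Vol(\phi(Q_r))\geq\Bigl(N-\frac Cn\Bigr)\Vol(Q_r).\]
Dividing by $N$ and letting $N\to\infty$ completes the proof.
\end{proof}

\subsection{Remarks on the hypotheses}\label{remarks}
Theorem \ref{main} (a) does not follow from the periods and the Maslov class alone. For a closed immersed curve $\gamma$ in the $w$-plane, $\{\xi=0,\ w\in\gamma\}$ is an immersed Lagrangian. Its volume per unit volume of $\R H^m$ is $\int_\gamma\cosh^m\varrho\,ds_{g_1}$.

Let $\gamma$ run $k$ times around a centered circle of area close to $A/k$, with $k-1$ small clockwise kinks. We can arrange that $\gamma$ has rotation number $1$ and signed area $A=\pi\sinh^2r$, as the circle fiber of $L_r$ does. But $I(r)$ grows like $A^{(n+1)/2}$. So as $r\to\infty$, the ratio of its volume to that of $L_r$ tends to $k^{-(n-1)/2}$. Proposition \ref{camel} is what excludes such slices.

In Theorem \ref{main} (c), the symmetry is used to produce the min-max values $c_k$. Without it, the deformed Lagrangian may miss most subspaces $\Pi$, and we have no substitute for them. The following question remains open. For $n=2$ it is Kajigaya's problem.

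\begin{problem}
Is $Q_r$ Hamiltonian volume minimizing in $\C H^n$ for all $n\geq2$ and $r>0$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BBMP} M.~F.~Betta, F.~Brock, A.~Mercaldo and M.~R.~Posteraro, \emph{A weighted isoperimetric inequality and applications to symmetrization}, J. Inequal. Appl. 4 (1999).

\bibitem{B} J.~Bustillo, \emph{Middle dimensional symplectic rigidity and its effect on Hamiltonian PDEs}, Comment. Math. Helv. 94 (2019).

\bibitem{DE} G.~Dimitroglou Rizell and J.~D.~Evans, \emph{Lagrangian surplusection phenomena}, SIGMA 20 (2024), 109.

\bibitem{Gi} A.~Givental, \emph{Nonlinear generalization of the Maslov index}, Adv. Soviet Math. 1 (1990).

\bibitem{G} W.~M.~Goldman, \emph{Complex Hyperbolic Geometry}, Oxford Univ. Press, 1999.

\bibitem{Go} E.~Goldstein, \emph{Some estimates related to Oh's conjecture for the Clifford tori in $\C P^n$}, arXiv:math/0311460.

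\bibitem{HZ} H.~Hofer and E.~Zehnder, \emph{Symplectic Invariants and Hamiltonian Dynamics}, Birkh\"auser, 1994.

\bibitem{H} R.~Howard, \emph{The kinematic formula in Riemannian homogeneous spaces}, Mem. Amer. Math. Soc. 106 (1993), no.~509.

\bibitem{IO} H.~Iriyeh and H.~Ono, \emph{Almost all Lagrangian torus orbits in $\C P^n$ are not Hamiltonian volume minimizing}, arXiv:1512.01940.

\bibitem{IOS} H.~Iriyeh, H.~Ono and T.~Sakai, \emph{Integral geometry and Hamiltonian volume minimizing property of a totally geodesic Lagrangian torus in $S^2\times S^2$}, arXiv:math/0310432.

\bibitem{IST} H.~Iriyeh, T.~Sakai and H.~Tasaki, \emph{Lagrangian Floer homology of a pair of real forms in Hermitian symmetric spaces of compact type}, J. Math. Soc. Japan 65 (2013).

\bibitem{K} T.~Kajigaya, \emph{On Hamiltonian stable Lagrangian tori in complex hyperbolic spaces}, arXiv:1808.07745.

\bibitem{LY} J.~Lee and E.~Yeon, \emph{The Lagrangian Willmore conjecture in $\C^2$}, arXiv:2611.39701.

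\bibitem{Oh1} Y.-G.~Oh, \emph{Second variation and stabilities of minimal Lagrangian submanifolds in K\"ahler manifolds}, Invent. Math. 101 (1990).

\bibitem{Oh2} Y.-G.~Oh, \emph{Volume minimization of Lagrangian submanifolds under Hamiltonian deformations}, Math. Z. 212 (1993).

\bibitem{Os} R.~Osserman, \emph{The isoperimetric inequality}, Bull. Amer. Math. Soc. 84 (1978).

\bibitem{PPS} G.~Paternain, L.~Polterovich and K.~F.~Siburg, \emph{Boundary rigidity for Lagrangian submanifolds, non-removable intersections, and Aubry--Mather theory}, Mosc. Math. J. 3 (2003).

\bibitem{R} P.~H.~Rabinowitz, \emph{Minimax Methods in Critical Point Theory with Applications to Differential Equations}, CBMS Regional Conf. Ser. in Math. 65, 1986.

\bibitem{S} J.-C.~Sikorav, \emph{Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. 62 (1987).

\bibitem{T} D.~Th\'eret, \emph{A complete proof of Viterbo's uniqueness theorem on generating functions}, Topology Appl. 96 (1999).

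\bibitem{V1} C.~Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992).

\bibitem{V2} C.~Viterbo, \emph{Metric and isoperimetric problems in symplectic geometry}, J. Amer. Math. Soc. 13 (2000).

\end{thebibliography}

\end{document}
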